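\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Generalized Hurwitz matrices, Vandermonde determinants,\\ and zero-free sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let
\[ f(x)=a_0x^n+a_1x^{n-1}+\cdots+a_n,\qquad a_0>0, \]
be a real polynomial and $M$ a positive integer. Holtz, Khrushchev and Kushel showed that total nonnegativity of the generalized Hurwitz matrix $(a_{Mj-l})_{l,j\ge1}$ keeps the zeros of $f$ out of the sector
\[ \left\{z\in\mathbb C\setminus\{0\}:\ |\arg z|<\frac{\pi}{M}\right\}. \]
We prove this by applying the Cauchy--Binet formula once, with a Vandermonde matrix as the other factor. No earlier result on total positivity or on the location of zeros is used. We then deduce their companion theorem on the closed sector, and give a version for minors of bounded order.
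\end{abstract}

\section*{Introduction}

Several classical theorems locate the zeros of a polynomial from the signs of determinants built on its coefficients. Throughout, $f(x)=a_0x^n+\cdots+a_n$ is a real polynomial with $a_0>0$, and $a_k:=0$ for $k<0$ and $k>n$. For an integer $M\ge1$, the \emph{generalized Hurwitz matrix} of $f$, studied by Goodman and Sun \cite{GS}, is
\[ H_M(f):=(a_{Mj-l})_{l,j=1}^{\infty}. \]
A matrix is \emph{totally nonnegative} if none of its minors is negative. Sectors are understood not to contain the origin.

For $M=1$ we have a Toeplitz matrix, and for $M=2$ the infinite matrix of the Routh--Hurwitz stability theory. In both cases total nonnegativity is completely understood.

\begin{theorem}[Aissen, Edrei, Schoenberg, Whitney \cite{AESW}]\label{thm:aesw}
The matrix $H_1(f)$ is totally nonnegative exactly when all zeros of $f$ lie in $(-\infty,0]$.
\end{theorem}

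\begin{theorem}[Asner \cite{As}, Kemperman \cite{Ke}, Holtz and Tyaglov \cite{HT}]\label{thm:ht}
The matrix $H_2(f)$ is totally nonnegative exactly when all zeros of $f$ lie in the closed left half-plane.
\end{theorem}

Holtz, Khrushchev and Kushel found that one direction of these criteria persists for every $M$. Their main theorem is the subject of this note.

\begin{theorem}[{\cite[Theorem 4]{HKK}}]\label{thm:main}
Let $M\ge1$. If $H_M(f)$ is totally nonnegative, then $f(z)\ne0$ in the sector $|\arg z|<\pi/M$.
\end{theorem}

We know of two earlier proofs. The one in \cite{HKK}, whose idea is due to Tyaglov, splits $f$ into $M$ parts. It invokes \cite[Theorem 3.44]{HT}, the result behind Theorem~\ref{thm:ht}, to see that suitable ratios of these parts preserve the upper half-plane, and then compares their arguments. Dyachenko \cite{Dy} extends the theorem to doubly infinite series. He also works with such ratios, starting from Edrei's representation of totally positive sequences. Thus both proofs rest on a substantial theorem about the case $M=1$ or $M=2$.

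The proof below needs only the Cauchy--Binet formula and Vandermonde's determinant. We multiply a finite piece of $H_M(f)$ by a Vandermonde matrix whose nodes are equally spaced on the arc from $\bar z$ to $z$. If $f(z)=0$, the product has a zero row. If $|\arg z|<\pi/M$, its determinant is a nonzero constant times a positive sum. The polynomial is never split, and vanishing coefficients or minors need no separate treatment. The corresponding halves of Theorems~\ref{thm:aesw} and~\ref{thm:ht} are proved along the way.

The ingredients have a history. For $M=1$, Schoenberg \cite{Sch} obtained zero-free sectors from minors of bounded order, with sectors that widen as the order grows, and we follow that strategy. His results were applied to finite Hurwitz matrices in \cite{AGT}. The evaluation \eqref{eq:vdm} below is classical. It goes back to Scott \cite{Sc}, and it appears in work of Rietsch \cite{Ri} and Karp \cite[Section 2]{Ka} on totally nonnegative Grassmannians. Karp also bounds $|\arg z|$, by counting sign changes, when $(1,z,z^2,\ldots)$ lies in a totally nonnegative subspace. Our contribution is the observation that this evaluation, applied directly to $H_M(f)$, proves Theorem~\ref{thm:main}.

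Section~\ref{sec:matrices} fixes the piece of $H_M(f)$ that we use, and Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:main}. The other two sections are supplements. In Section~\ref{sec:euclid} we deduce the second main result of \cite{HKK}, which excludes the closed sector under a strict hypothesis. In Section~\ref{sec:order} we ask what remains true when only minors of bounded order are known to be nonnegative.

\section{Finite submatrices of generalized Hurwitz matrices}\label{sec:matrices}

For an integer $N\ge0$, put $L:=n+MN$ and
\[ A_N:=(a_{n+Mj-l})_{0\le l\le L,\ 0\le j\le N}. \]
This is a submatrix of $H_M(f)$: for any integer $s>n/M$, its $(l,j)$ entry is the $(l+Ms-n,\ j+s)$ entry of $H_M(f)$.

Column $j$ of $A_N$ lists the coefficients of $x^{Mj}f(x)$ in order of increasing powers. Hence
\begin{equation}\label{eq:eval}
(1,z,\ldots,z^L)\,A_N=f(z)\,(1,z^M,\ldots,z^{MN}).
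\end{equation}
For a set $I$ of $N+1$ row indices, let $\Delta_I$ be the maximal minor of $A_N$ in these rows. The rows $n,n+M,\ldots,n+MN$ form a triangular matrix with $a_0$ along the diagonal, so
\begin{equation}\label{eq:pivot}
\Delta_{\{n,\,n+M,\,\ldots,\,n+MN\}}=a_0^{N+1}>0.
\end{equation}

\begin{example}
For $n=3$ and $M=N=2$, the transpose of $A_N$ is
\[
\begin{pmatrix}
a_3&a_2&a_1&a_0&0&0&0&0\\
0&0&a_3&a_2&a_1&a_0&0&0\\
0&0&0&0&a_3&a_2&a_1&a_0
\end{pmatrix}.
\]
\end{example}

\section{Main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every $a_k$ is an entry of $H_M(f)$ and is therefore nonnegative, so $f$ has no positive zeros. Since $f$ is real, it remains to rule out a zero $z=re^{i\theta}$ with $r>0$ and $0<\theta<\pi/M$.

Suppose there is one. Take $N\ge1$ so large that $(M+n/N)\theta<\pi$. With $\varepsilon:=\theta/N$, this says that $L\varepsilon<\pi$. Define
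\[ z_k:=re^{i(2k-N)\varepsilon},\qquad V:=(z_k^{\,l})_{0\le k\le N,\ 0\le l\le L}. \]
Since $z_N=z$, formula \eqref{eq:eval} shows that the last row of the square matrix $VA_N$ is zero.

Consider the minor of $V$ in the columns $I=\{l_0<\cdots<l_N\}$. Writing $w_p:=e^{il_p\varepsilon}$, we have $z_k^{\,l_p}=r^{l_p}w_p^{-N}(w_p^2)^k$. By Vandermonde's formula, and because each index belongs to $N$ of the pairs $p<q$, the minor equals
\begin{equation}\label{eq:vdm}
r^{l_0+\cdots+l_N}\prod_{p<q}\frac{w_q^2-w_p^2}{w_pw_q}
=(2i)^{N(N+1)/2}\,v_I,\qquad
v_I:=r^{l_0+\cdots+l_N}\prod_{p<q}\sin\big((l_q-l_p)\varepsilon\big).
\end{equation}
Here $v_I>0$, because $0<(l_q-l_p)\varepsilon\le L\varepsilon<\pi$. The Cauchy--Binet formula now gives
\[ 0=\det(VA_N)=(2i)^{N(N+1)/2}\sum_I v_I\,\Delta_I. \]
But every $\Delta_I$ is nonnegative by hypothesis, and one of them is positive by \eqref{eq:pivot}. This is a contradiction.
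\end{proof}

\section{Generalized Euclidean algorithm and the closed sector}\label{sec:euclid}

Let $2\le M\le n$. The \emph{generalized Euclidean algorithm} of \cite{HKK} produces polynomials $f_0,\ldots,f_n$ as follows. For $0\le m<M$, the polynomial $f_m$ is the sum of the terms $a_kx^{n-k}$ with $k\equiv m \pmod M$. For $0\le m\le n-M$, the polynomial $f_{m+M}$ is the remainder of $f_m$ on division by $f_{m+1}$, or $f_m$ itself if $f_{m+1}=0$.

\begin{theorem}[{\cite[Theorem 27]{HKK}}]\label{thm:closed}
If $f_0,\ldots,f_n$ have positive leading coefficients $h_0,\ldots,h_n$, then $f$ vanishes neither at the origin nor in the sector $|\arg z|\le\pi/M$.
\end{theorem}

In \cite{HKK} this has a separate proof, through continued fractions and two inductions on arguments. We obtain it from Theorem~\ref{thm:main} by noting that its hypothesis survives small perturbations. Formula \eqref{eq:rec} and Lemma~\ref{lem:tn} below are known from \cite{HKK}, and the row operations we use are those of the factorization given there and, for $M=2$, in \cite{Ho}. We include proofs for completeness. Put $f_m:=0$ for $m>n$.

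\begin{lemma}\label{lem:rec}
Under the hypothesis of Theorem~\ref{thm:closed}, $f_m$ has degree $n-m$ and contains only exponents congruent to $n-m$ modulo $M$, for $0\le m\le n$. Moreover,
\begin{equation}\label{eq:rec}
f_m=c_mxf_{m+1}+f_{m+M},\qquad c_m:=h_m/h_{m+1}>0,\qquad 0\le m<n.
\end{equation}
The hypothesis also holds for every real polynomial of degree $n$ sufficiently close to $f$.
\end{lemma}

\begin{proof}
Each step of a long division subtracts a monomial multiple of the divisor with the same degree as the current remainder. So, by induction, all exponents in $f_m$ are congruent to $n-m$. They are also at most $n-m$. This is clear for $m<M$, and $\deg f_{m+M}<\deg f_{m+1}\le n-m-1$ forces $\deg f_{m+M}\le n-m-M$ by the congruence.

Suppose $\deg f_m<n-m$ for some $m\le n$, and take the largest such $m$. Then $m\ge1$ and $0\le\deg f_m\le n-m-M$, so $m<m+M-1\le n$. The remainder $f_{m+M-1}$ has degree less than $\deg f_m$, hence less than $n-(m+M-1)$. This contradicts the choice of $m$.

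For $m\le n-M$, the polynomial $f_m-c_mxf_{m+1}$ has degree at most $n-m-M<\deg f_{m+1}$, so it is the remainder $f_{m+M}$. For $n-M<m<n$, both $f_m$ and $f_{m+1}$ are monomials. This proves \eqref{eq:rec}.

The same formula gives the remainders for a perturbed polynomial, as long as the preceding polynomials keep their degrees. By induction on $m$, each $f_m$ therefore varies continuously, and keeps its degree and a positive leading coefficient, under a small change of $a_0,\ldots,a_n$.
\end{proof}

\begin{lemma}\label{lem:tn}
Under the hypothesis of Theorem~\ref{thm:closed}, $f(0)>0$ and $H_M(f)$ is totally nonnegative.
\end{lemma}

\begin{proof}
Let $F_m:=f_m+\cdots+f_{m+M-1}$. Then $F_0=f$, $F_n=h_n$, and \eqref{eq:rec} gives
\[ F_m=F_{m+1}+c_mxf_{m+1}. \]
In particular $f(0)=h_n>0$. Note that $f_{m+1}$ consists of the terms of $F_{m+1}$ with exponents congruent to $n-m-1$.

Fix $N$. Let $B_m$ be the matrix whose $(l,j)$ entry, for $0\le l\le L$ and $0\le j\le N$, is the coefficient of $x^l$ in $x^{Mj}F_m$. The matrix $B_n$ is $h_n$ times an identity matrix with zero rows inserted, so it is totally nonnegative. We pass from $B_{m+1}$ to $B_m$ by adding $c_m$ times row $l$ to row $l+1$, for all $l<L$ congruent to $n-m-1$. Since $M\ge2$, these operations involve disjoint pairs of rows. Each of them either leaves a given minor unchanged or adds to it $c_m$ times another minor. Hence $B_0=A_N$ is totally nonnegative.

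Finally, the upper left $MN\times N$ corner of $H_M(f)$ is the part of $A_N$ with $l>n$ and $j>0$, and $N$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Lemma~\ref{lem:tn} and Theorem~\ref{thm:main} exclude the origin and the open sector. A zero $\zeta$ with $|\arg\zeta|=\pi/M$ would be nonreal, so that $f(x)=(x-\zeta)(x-\bar\zeta)g(x)$ with $g$ real. Choose $z$ in the open sector close to $\zeta$. By Lemma~\ref{lem:rec}, the polynomial $(x-z)(x-\bar z)g(x)$ still satisfies the hypothesis. Yet it has a zero in the open sector, which we have just excluded.
\end{proof}

\section{Minors of bounded order and zero localization}\label{sec:order}

The proof in Section~\ref{sec:main} uses the maximal minors of just one finite matrix, so it should say something when only small minors are under control. Replacing the exponentials by sines gives the following bound.

\begin{theorem}\label{thm:order}
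Let $M,N,n\ge1$. If all minors of $H_M(f)$ of order at most $N$ are nonnegative, then $f(z)\ne0$ in the sector
\[ |\arg z|<\frac{\pi N}{n+M(N-1)}. \]
\end{theorem}

\begin{proof}
We use $A_{N-1}$, whose last row has index $L':=n+M(N-1)$. As before, it suffices to rule out a zero $z=re^{i\theta}$ with $r>0$ and $0<\theta<\pi N/L'$. Choose $\delta>0$ so small that the numbers $t_l:=\delta+l\theta/N$, $0\le l\le L'$, all lie in $(0,\pi)$, and let
\[ S:=(r^l\sin kt_l)_{1\le k\le N,\ 0\le l\le L'}. \]
The last row of $S$ has entries $\operatorname{Im}(e^{iN\delta}z^l)$, so the last row of $SA_{N-1}$ vanishes by \eqref{eq:eval}.

The ratio $\sin kt/\sin t$ is a polynomial in $\cos t$ with leading term $(2\cos t)^{k-1}$. By Vandermonde's formula, the minor of $S$ in the columns $l_1<\cdots<l_N$ is therefore
\[ \prod_p r^{l_p}\sin t_{l_p}\ \prod_{p<q}2(\cos t_{l_q}-\cos t_{l_p}). \]
All these minors are nonzero and have the same sign. The Cauchy--Binet formula and \eqref{eq:pivot} give $\det(SA_{N-1})\ne0$, a contradiction.
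\end{proof}

For $M=1$ this is Schoenberg's theorem \cite{Sch}. For $N=1$ it is the open-sector form of the Cowling--Thron theorem \cite{CT}: nonnegative coefficients exclude zeros with $|\arg z|<\pi/n$. Letting $N\to\infty$ returns Theorem~\ref{thm:main}.

\medskip\noindent
{\bf Remark.} The hypothesis of Theorem~\ref{thm:main} is relaxed in a different direction in \cite[Theorem 33]{HKK} and in \cite{Dy}, where conditions are placed only on the Hurwitz-type submatrices formed from pairs of parts of $f$. We do not reprove those variants, nor the extension to infinite series in \cite{Dy}.

\end{document}
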